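\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bnu}{\overline{\nu}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The tail of the exit time]{On the Tail of the Exit Time from Open Sets of Time-Changed Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the survival function of the first exit time from an open set of a Markov process time-changed by the inverse of an independent subordinator. Ascione, Pirozzi and Toaldo found its asymptotic behaviour under two assumptions of regular variation, which produce indices smaller than one. We give a necessary and sufficient condition for regular variation with any index, together with an explicit equivalent. No separate assumption is made on the subordinator or on the original exit time. We also characterize dominated variation. Finally, we extend the asymptotic formula and its converse to a class of tails which contains the lognormal ones and the Weibull ones with shape smaller than $1/2$. Among tails with finite variance, this class is the largest possible.
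\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the large time behaviour of exit times of semi-Markov processes obtained by a time change. Take a Markov process $M$ and an independent strictly increasing subordinator $\sigma$ with inverse $L$, and put $X^f(t)=M(L(t))$. Such processes are a standard model of subdiffusion, and Ascione, Pirozzi and Toaldo \cite{APT} used them to describe neurons with heavy-tailed interspike intervals. Let $T$ and $\fT$ be the exit times of $M$ and $X^f$ from an open set. Suppose that the Laplace exponent $f$ of $\sigma$ and the function $g(s)=\E[1-e^{-sT}]$ vary regularly at zero, with indices $\alpha\in[0,1)$ and $\beta\in[0,1]$. The main result of \cite{APT}, Theorem 2.2.2, is that
\begin{equation}\label{eq:APT}
\bP(\fT>t)\sim \frac{g(f(1/t))}{\Gamma(1-\alpha\beta)},\qquad t\to\infty .
\end{equation}
This leaves open what happens from index one onwards, which hypotheses are necessary, and what remains true without regular variation.

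Since $\fT=\sigma(T)$, the closest earlier work concerns randomly stopped sums. The regularly varying case goes back to Stam \cite{Stam} and was revisited in \cite{FGMS}. Extensions are given in \cite{ALS,DOV,OV,RS}, and L\'evy processes are treated in \cite{Kor} at random times and in \cite{CK} at fixed times. Write $\bnu$ for the tail of the L\'evy measure and $\mu=\E\sigma(1)$. When both means are finite, Denisov, Foss and Korshunov \cite{DFK} proved the analogue for random sums of
\begin{equation}\label{eq:DFK}
\bP(\fT>t)\sim H_0(t):=\E[T]\,\bnu(t)+\bP(T>t/\mu).
\end{equation}
They assume that the summands belong to the class $\mathcal S^*$ and that the counting variable has a consistently varying tail which dominates theirs; see also \cite{OC}. They conjectured that, for summands with finite variance, consistent variation can be weakened to square-root insensitivity, probably under some further regularity. The threshold $\sqrt t$ is known from \cite{AKS,FK,JM}. In the results of this kind that we know, at least one of the two laws is subject to a regularity hypothesis of its own. The converse statements in \cite{FGMS} require one of the two tails to be negligible.

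Here we compare $\bP(\fT>t)$ with the single function
\begin{equation}\label{eq:H}
H(t)=\bP(T>a(t))+\bnu(t)\,\E[T;\,T\le a(t)],\qquad a(t)=\frac{t}{b+\int_0^t\bnu(z)\,dz},
\end{equation}
where $b$ is the drift of $\sigma$. It is defined for every $\sigma$ and every $T$. We show that, for any $\rho\ge1$, the survival function varies regularly with index $-\rho$ if and only if $H$ does, and that the two are then equivalent. This includes the boundary case where both $\sigma(1)$ and $T$ have infinite mean. Together with the Tauberian argument of \cite{APT} for $\rho<1$, it characterizes regular variation for every index (Theorem \ref{thm:RV}). The same equivalence holds in a much larger class $\cB$ of tails (Theorem \ref{thm:B}), and up to constants for all dominatedly varying tails (Theorem \ref{thm:D}). We also give a form of \eqref{eq:APT} which needs no hypothesis on $g$ (Proposition \ref{prop:anyT}).

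In Section \ref{sec:light} we turn to tails lighter than powers. We prove the analogue for subordinators of the conjecture in \cite{DFK} under one explicit convolution condition, and we show that some such condition is needed. We then prove that $\cB$ is optimal among tails with finite variance (Theorem \ref{thm:opt}). We do not prove optimality for infinite variance.

The results on $H$ rest on non-asymptotic inequalities with absolute constants. In the upper one the survival function appears on both sides. This removes the need for large deviation estimates of $\sigma$ at fixed times, and it is what makes the converse statements accessible.

\section{The exit time}
\subsection{The process and standing assumptions}
Let $M$ be a Markov process started at a point $x$, which we omit from the notation, and let $S$ be an open set. Let $\sigma$ be an independent subordinator with
\[
\E e^{-\lambda\sigma(y)}=e^{-yf(\lambda)},\qquad f(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu(dz).
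\]
We assume $b>0$ or $\nu(0,\infty)=\infty$, so that $\sigma$ is strictly increasing, and we write $\bnu(t)=\nu(t,\infty)$. Put $L(t)=\inf\{y:\sigma(y)>t\}$, $X^f=M\circ L$ and
\[
T=\inf\{y\ge0:M(y)\notin S\},\qquad \fT=\inf\{t\ge0:X^f(t)\notin S\}.
\]
We assume that $\bP(T>0)>0$ and that $T<\infty$ almost surely; if $T$ can be infinite, one conditions on $\{T<\infty\}$. On every path $\sigma(T-)\le\fT\le\sigma(T)$. Since $\sigma$ is independent of $T$ and has no fixed discontinuities, it follows as in \cite{APT} that
\[
Q(t):=\bP(\fT>t)=\bP(\sigma(T)>t).
\]
So only the pair $(\sigma,T)$ matters. Every law on $(0,\infty)$ is the law of some $T$: take $S=(-1,\infty)$, and let $M(y)=y$ for $y<T$ and $M(y)=-1$ afterwards.

Set
\[
m(t)=b+\int_0^t\bnu(z)\,dz=b+\int_0^\infty(z\wedge t)\,\nu(dz),\qquad a(t)=\frac{t}{m(t)}.
\]
The function $m$ is positive, nondecreasing and concave. The function $a$ is nondecreasing and tends to infinity, and $a(t)\bnu(t)\le1$. The function in \eqref{eq:H} is $H(t)=\E\,k_t(T)$, where
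\[
k_t(s)=1\ \text{ if } s>a(t),\qquad k_t(s)=s\bnu(t)\ \text{ if } s\le a(t).
\]
Now $t\mapsto k_t(s)$ is the right derivative of the concave function $t\mapsto t\wedge sm(t)$. Hence $H$ is nonincreasing, right-continuous and at most one, it tends to zero, and
\begin{equation}\label{eq:Psi}
\Psi(t):=\int_0^tH(u)\,du=m(t)\,\E[T\wedge a(t)].
\end{equation}
By looking for a single jump larger than $t$ we get
\begin{equation}\label{eq:jump}
\bP(\sigma(s)>t)\ge1-e^{-s\bnu(t)}\ge\tfrac12\big(s\bnu(t)\wedge1\big).
\end{equation}

A \emph{tail} is a nonincreasing right-continuous function $V:[0,\infty)\to(0,1]$ which tends to zero. Given $V$, we write $I(t)=\int_0^tV(u)\,du$, and $Z,Z'$ are independent random variables with $\bP(Z>t)=\bP(Z'>t)=V(t)$. We call $V$ \emph{dominatedly varying} if $\sup_tV(t/2)/V(t)<\infty$, and \emph{consistently varying} if
\[
\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\frac{V((1-\varepsilon)t)}{V(t)}=1.
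\]
Regular variation implies consistent variation, which implies dominated variation. Limits are taken as $t\to\infty$ unless we say otherwise.

The following lemma controls the L\'evy measure by either of the two functions that we want to compare.

\begin{lem}\label{lem:nu}
Let $V$ be either $Q$ or $H$. Then, for all $t,z>0$,
\[
a(t)\bnu(z)\le \frac{2t\,V(z)}{I(z\wedge t)}.
\]
\end{lem}
\begin{proof}
We have $\sigma(s)\wedge t\le bs+\sum_{y\le s}(\Delta\sigma(y)\wedge t)$, so that $\E[\sigma(s)\wedge t]\le t\wedge sm(t)$. Hence $I\le\Psi$ in both cases. Since $a(z)\bnu(z)\le1$, the quantity $\bnu(z)(s\wedge a(z))$ is at most $k_z(s)$, and by \eqref{eq:jump} it is at most $2\bP(\sigma(s)>z)$. Thus $\bnu(z)\E[T\wedge a(z)]\le2V(z)$ in both cases. With $u=z\wedge t$, \eqref{eq:Psi} gives
\[
a(t)\le\frac{t}{m(u)}=\frac{t\,\E[T\wedge a(u)]}{\Psi(u)}\le\frac{t\,\E[T\wedge a(z)]}{I(u)}.
\]
Multiplying by $\bnu(z)$ concludes the proof.
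\end{proof}

\subsection{Inequalities for the survival function}
The jumps of $\sigma$ up to time $s$ form a Poisson process $\Pi$ with intensity $s\nu$. We use the Mecke formula \cite[Theorem 4.1]{LP}: for measurable $F\ge0$,
\[
\E\int F(z,\Pi)\,\Pi(dz)=s\int\E F(z,\Pi+\delta_z)\,\nu(dz).
\]
Covariance identities such as \eqref{eq:cov} below are a known route to deviation inequalities; see \cite{Hou}.

\begin{lem}\label{lem:up}
Let $0<2h\le t$ and let $r>0$ satisfy $r\,m(h)\le t-h$. Then
\begin{align*}
Q(t)\le{}&\bP(T>r)+\bnu(t-h)\,\E[T;\,T\le r]\\
&+r\int_{(h,\infty)}Q\big((t-z)\vee h\big)\,\nu(dz)+\frac{r}{h^2}\,Q(t-2h)\int_{(0,h]}z^2\,\nu(dz).
\end{align*}
\end{lem}
\begin{proof}
Fix $s\le r$ and put $U=bs+\sum_{y\le s}\Delta\sigma(y)1_{\{\Delta\sigma(y)\le h\}}$. If $\sigma(s)>t$, then either $U>t$ or there is a jump larger than $h$ in $[0,s]$.

For the first possibility, note that $\E U\le sm(h)\le t-h$. Let $\phi(u)=(u-t+h)^+\wedge h$. The Mecke formula gives
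\begin{equation}\label{eq:cov}
\E[(U-\E U)\phi(U)]=s\int_{(0,h]}z\,\E[\phi(U+z)-\phi(U)]\,\nu(dz).
\end{equation}
The variable $(U-\E U)\phi(U)$ is nonnegative, and it is at least $h^2$ when $U>t$. For $z\le h$ we have $\phi(U+z)-\phi(U)\le z1_{\{U>t-2h\}}$. Since $U\le\sigma(s)$, we obtain
\begin{equation}\label{eq:small}
\bP(U>t)\le\frac{r}{h^2}\,\bP(\sigma(s)>t-2h)\int_{(0,h]}z^2\,\nu(dz).
\end{equation}

The probability of the second possibility is at most
\[
\E[\Pi(h,\infty);\,\sigma(s)>t]=s\int_{(h,\infty)}\bP(\sigma(s)+z>t)\,\nu(dz),
\]
again by the Mecke formula. If $\sigma(s)\le h$, then $\sigma(s)+z>t$ forces $z>t-h$. Hence the last expression is at most
\begin{equation}\label{eq:big}
s\bnu(t-h)+r\int_{(h,\infty)}\bP\big(\sigma(s)>(t-z)\vee h\big)\,\nu(dz).
\end{equation}
Integrate \eqref{eq:small} and \eqref{eq:big} over $s\in[0,r]$ against the law of $T$, and add $\bP(T>r)$.
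\end{proof}

For $0<h\le t$ define
\[
\eta(t,h)=\frac{a(t)}{h^2}\int_0^t(z\wedge h)\,\bnu(z)\,dz .
\]

\begin{lem}\label{lem:low}
For $0<h\le t$ we have
\[
H(t)\le8\,Q(t/2)\qquad\text{and}\qquad\big(1-3\sqrt{\eta(t,h)}\big)H(t)\le Q(t-h).
\]
\end{lem}
\begin{proof}
Write $a=a(t)$, $\eta=\eta(t,h)$ and $U_h=ba+\sum_{y\le a}(\Delta\sigma(y)\wedge h)$. Then $\sigma(s)\ge U_h$ for $s>a$, and
\[
\E U_h=a\,m(h),\qquad \Var U_h=a\int_0^\infty(z\wedge h)^2\nu(dz)=2a\int_0^hz\bnu(z)\,dz .
\]
In particular $\E U_t=t$ and $\Var U_t\le t^2$. The Paley--Zygmund inequality gives $\bP(U_t>t/2)\ge1/8$. Using \eqref{eq:jump} for $s\le a$, we find that $\bP(\sigma(s)>t/2)\ge k_t(s)/8$ for all $s$. This is the first inequality.

For the second one we may assume $\eta\le1$. We have $0\le t-\E U_h\le h\eta$ and $\Var U_h\le2h^2\eta$. Therefore
\[
\bP(U_h\le t-h)\le h^{-1}\E|U_h-t|\le\eta+\sqrt{2\eta}\le3\sqrt\eta .
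\]
Moreover $a\bnu(t)\le a\bnu(h)\le2\eta$, so for $s\le a$ we have $1-e^{-s\bnu(t)}\ge(1-\eta)s\bnu(t)$. Thus $\bP(\sigma(s)>t-h)\ge(1-3\sqrt\eta)k_t(s)$ for all $s$, and we integrate against the law of $T$.
\end{proof}

\subsection{Order of magnitude of the tail}
Our first theorem determines the order of $Q$ whenever it is dominatedly varying.

\begin{thm}\label{thm:D}
The function $Q$ is a dominatedly varying tail if and only if $H$ is. In this case $Q/H$ is bounded away from zero and infinity.
\end{thm}
\begin{proof}
We first prove that, for $0<\delta\le1/2$ and $t>0$,
\begin{equation}\label{eq:good}
Q(t)\le\frac2\delta\,H(\delta t/2)+4\delta\,Q(t/4).
\end{equation}
Apply Lemma \ref{lem:up} with $h=t/4$ and $r=\delta a(t)$. The last two terms there add up to at most $rh^{-1}m(h)Q(h)\le4\delta Q(t/4)$. The first two add up to $\E\,k(T)$, where $k(s)=1$ for $s>r$ and $k(s)=s\bnu(3t/4)\le4\delta/3\le1$ for $s\le r$.

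Put $u=\delta t/2$. If $s>a(u)$ or $s\le r$, then $k(s)\le k_u(s)$. If $r<s\le a(u)$, then $m(u)<u/r=m(t)/2$. It follows that $t\bnu(u)\ge m(t)-m(u)>m(t)/2$, and so $k_u(s)>r\bnu(u)>\delta/2$. In all cases $k\le(2/\delta)k_u$, which proves \eqref{eq:good}.

Suppose that $Q$ is dominatedly varying. For small $\delta$ the last term of \eqref{eq:good} is at most $Q(t)/2$. Hence $Q(2u/\delta)\le(4/\delta)H(u)$ for all $u>0$, and $Q/H$ is bounded. By Lemma \ref{lem:low}, so is $H/Q$.

Suppose that $H$ is dominatedly varying, and let $K(t)=\sup_{0<u\le t}Q(u)/H(u)$, which is finite. For small $\delta$, \eqref{eq:good} gives $K(t)\le C+K(t)/2$ with $C$ independent of $t$. Hence $Q/H$ is bounded. So is $H/Q$, because $Q(t)\ge H(2t)/8$.
\end{proof}

\subsection{Asymptotic behaviour of the tail}
We start with a criterion whose hypotheses may be checked on either function.

\begin{prop}\label{prop:crit}
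Let $V$ be either $Q$ or $H$, and suppose that $V$ is positive. Assume that there is a continuous function $h=h(t)\in(0,t/4]$, defined for large $t$, such that $V(t-2h)\sim V(t)$, $\eta(t,h)\to0$ and
\[
J(t):=a(t)\int_{(h,\infty)}V\big((t-z)\vee h\big)\,\nu(dz)=o(V(t)).
\]
Then $Q(t)\sim H(t)$.
\end{prop}
\begin{proof}
Let $K(t)=\sup_{0<u\le t}Q(u)/V(u)$, which is finite. Apply Lemma \ref{lem:up} with $r=a(t-h)\le a(t)$. This is allowed because $m(h)\le m(t-h)$. The first two terms add up to $H(t-h)$, and $\int_{(0,h]}z^2\nu(dz)\le2\int_0^hz\bnu(z)\,dz$. Thus
\[
Q(t)\le H(t-h)+K(t)\big(J(t)+2\eta(t,h)V(t-2h)\big)=H(t-h)+\varepsilon(t)K(t)V(t),
\]
where $\varepsilon(t)\to0$.

We claim that $K$ is bounded. If $V=Q$, then $K=1$. If $V=H$, choose $t_0$ such that $\varepsilon(t)\le1/2$ and $H(t-h)\le2H(t)$ for $t\ge t_0$. Then $K(t)\le\max\{K(t_0),2+K(t)/2\}$, so $K(t)\le\max\{K(t_0),4\}$. Together with Lemma \ref{lem:low}, this gives
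\begin{equation}\label{eq:two}
Q(t)\le H(t-h)+o(V(t)),\qquad(1-o(1))H(t)\le Q(t-h).
\end{equation}

Since $h$ is continuous, $t-h(t)$ takes every large value. If $V=H$, then $H(t-h)\sim H(t)$. The first relation in \eqref{eq:two} gives $\limsup Q/H\le1$, and the second gives $\liminf Q/H\ge1$. If $V=Q$, then $Q(t-h)\sim Q(t)$. The first relation gives $\liminf H/Q\ge1$, and the second gives $\limsup H/Q\le1$.
\end{proof}

We now remove $\nu$ from the hypotheses. We say that a tail $V$ belongs to the class $\cB$ if there is a continuous function $h=h(t)\in(0,t/4]$, defined for large $t$, such that
\begin{itemize}
\item[(B1)] $V(t-2h)\sim V(t)$;
\item[(B2)] $\displaystyle t\int_0^t(z\wedge h)\frac{V(z)}{I(z)}\,dz=o(h^2)$;
\item[(B3)] $\displaystyle\frac{t}{I(t)}\,\bP(Z+Z'>t,\ Z\wedge Z'>h)=o(V(t))$.
\end{itemize}
These conditions are modelled on the insensitivity, natural scale and truncation sequences of Denisov, Dieker and Shneer \cite{DDS}.

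For measures $\pi,\pi'$ on $(0,\infty)$ with finite tails $\overline\pi,\overline\pi'$, Fubini's theorem gives
\begin{equation}\label{eq:sym}
\int_{(h,\infty)}\overline\pi'\big((t-z)\vee h\big)\,\pi(dz)=(\pi\otimes\pi')\{(z,z'):z+z'>t,\ z\wedge z'>h\}.
\end{equation}
This quantity is therefore symmetric in $\pi,\pi'$, and it is monotone in each of the two tails on $[h,\infty)$. It follows that, if $V\in\cB$ and $W$ is a tail such that $W/V$ has a finite positive limit, then $W\in\cB$.

\begin{thm}\label{thm:B}
We have $Q\in\cB$ if and only if $H\in\cB$. In this case $Q(t)\sim H(t)$.
\end{thm}
\begin{proof}
Let $V$ be one of $Q,H$ and suppose that $V\in\cB$. By Lemma \ref{lem:nu} and (B2), $\eta(t,h)\to0$. By (B2) again,
\[
\log\frac{I(t)}{I(h)}=\int_h^t\frac{V(z)}{I(z)}\,dz=o(h/t),
\]
so $I(h)\sim I(t)$. For $z\ge h$, Lemma \ref{lem:nu} gives $a(t)\bnu(z)\le2tV(z)/I(h)$. By \eqref{eq:sym} and (B3),
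\[
J(t)\le\frac{2t}{I(h)}\,\bP(Z+Z'>t,\ Z\wedge Z'>h)=o(V(t)).
\]
Proposition \ref{prop:crit} yields $Q\sim H$, and so both functions belong to $\cB$.
\end{proof}

\begin{lem}\label{lem:CV}
A consistently varying tail with $tV(t)=o(I(t))$ belongs to $\cB$. In particular, $\cB$ contains every consistently varying tail with finite mean, and every regularly varying tail with index $-\rho\le-1$.
\end{lem}
\begin{proof}
Take first $h=\delta t$ with $\delta\in(0,1/4]$ fixed. Since $zV(z)/I(z)$ is bounded and tends to zero,
\[
\frac{t}{h^2}\int_0^t(z\wedge h)\frac{V(z)}{I(z)}\,dz\le\frac1{\delta^2t}\int_0^t\frac{zV(z)}{I(z)}\,dz\to0 .
\]
The left side of (B3) is at most $tV(\delta t)^2/I(t)$, which is $o(V(t))$ by dominated variation. Both quantities are nonincreasing in $h$. Hence (B2) and (B3) also hold for $h=\delta(t)t$, if the continuous function $\delta(t)$ tends to zero slowly enough. Then (B1) follows from consistent variation.

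Finally, $tV(t)\to0$ if the mean is finite, and $tV(t)=o(I(t))$ for index $-1$ by \cite[Proposition 1.5.9a]{BGT}.
\end{proof}

We can now describe regular variation completely.

\begin{thm}\label{thm:RV}
Let $\sigma$ and $T$ be arbitrary and let $\rho\ge0$.
\begin{itemize}
\item[(i)] If $\rho<1$, then $Q$ varies regularly with index $-\rho$ if and only if $g\circ f$ varies regularly at zero with index $\rho$. In this case
\[
\bP(\fT>t)\sim\frac{g(f(1/t))}{\Gamma(1-\rho)}.
\]
\item[(ii)] If $\rho\ge1$, then $Q$ varies regularly with index $-\rho$ if and only if $H$ does. In this case
\[
\bP(\fT>t)\sim\bP(T>a(t))+\bnu(t)\,\E[T;\,T\le a(t)].
\]
\end{itemize}
\end{thm}
\begin{proof}
Part (ii) follows from Theorem \ref{thm:B} and Lemma \ref{lem:CV}.

Part (i) is the argument of \cite{APT}, read in both directions. We have
\[
\int_0^\infty e^{-\lambda t}Q(t)\,dt=\frac{1-\E e^{-Tf(\lambda)}}{\lambda}=\frac{g(f(\lambda))}{\lambda}.
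\]
Let $\ell$ be slowly varying. By Karamata's theorem for monotone functions \cite[Theorem XIII.5.4]{Fel}, this transform is equivalent to $\lambda^{\rho-1}\ell(1/\lambda)$ as $\lambda\to0$ if and only if $Q(t)\sim t^{-\rho}\ell(t)/\Gamma(1-\rho)$.
\end{proof}

When both means are finite, $H$ can be replaced by the function $H_0$ of \eqref{eq:DFK}.

\begin{cor}\label{cor:fin}
Suppose that $\mu=\E\sigma(1)$ and $\E T$ are finite. Then $Q$ is consistently varying if and only if $H_0$ is, and in this case $Q(t)\sim H_0(t)$.
\end{cor}
\begin{proof}
Since $m(t)\uparrow\mu$, for each $\varepsilon>0$ and all large $t$ we have
\[
(1-\varepsilon)H_0((1+\varepsilon)t)\le H(t)\le H_0(t).
\]
So $H\sim H_0$ as soon as one of them is consistently varying. Both $Q$ and $H$ have the finite integral $\mu\E T$. Now apply Lemma \ref{lem:CV} and Theorem \ref{thm:B}.
\end{proof}

The next two examples are covered neither by \eqref{eq:APT} nor by the hypotheses of \cite{DFK}.

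\begin{exmp}
Let $M$ be a planar Brownian motion started at $(x_1,x_2)$ in the quadrant $S=(0,\infty)^2$. By independence of the coordinates, $\bP(T>s)\sim B/s$ with $B=2x_1x_2/\pi$. Suppose that $\bnu(t)\sim A/t$ with $A>0$. Then $\alpha=\beta=1$, and both $T$ and $\sigma(1)$ have infinite mean. We have $a(t)\sim t/(A\log t)$ and $\E[T;T\le a(t)]\sim B\log t$. Each of the two terms of $H$ is therefore equivalent to $AB\,t^{-1}\log t$, and
\[
\bP(\fT>t)\sim\frac{4Ax_1x_2}{\pi}\,\frac{\log t}{t}.
\]
\end{exmp}

\begin{exmp}
Suppose that $\mu=\E T=1$ and that, for large $t$,
\[
\bnu(t)=\frac{2+\sin\log t}{t^2},\qquad\bP(T>t)=\frac{2-\sin\log t}{t^2}.
\]
Corollary \ref{cor:fin} gives $\bP(\fT>t)\sim4t^{-2}$. So $\fT$ can have a regularly varying tail although neither of the two tails above is regularly varying or negligible.
\end{exmp}

\begin{rmk}
The two cases of Theorem \ref{thm:RV} do need different formulas. Under the hypotheses of \eqref{eq:APT}, Karamata's theorem gives $m(t)\sim tf(1/t)/\Gamma(2-\alpha)$, and $\E[T\wedge r]\sim rg(1/r)/\Gamma(2-\beta)$ as $r\to\infty$. From \eqref{eq:Psi} and the monotone density theorem we get
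\[
\frac{Q(t)}{H(t)}\to\frac{\Gamma(2-\alpha)^\beta\,\Gamma(2-\beta)}{\Gamma(2-\alpha\beta)}.
\]
This limit is not one when, for instance, $\alpha=\beta=1/2$.
\end{rmk}

Finally, if $f$ is as in \eqref{eq:APT}, the hypothesis on $g$ can be dropped altogether. For $\alpha\in(0,1)$ let $\sigma_\alpha$ be the subordinator with Laplace exponent $\lambda^\alpha$, and put $G_\alpha(y)=\bP(\sigma_\alpha(y)>1)$. Put $G_0(y)=1-e^{-y}$. These are the continuous Mittag-Leffler distribution functions, and $G_\alpha(y)\sim y/\Gamma(1-\alpha)$ as $y\to0$. The proof below is a uniform version of the classical convergence to these laws \cite{Bin}.

\begin{prop}\label{prop:anyT}
If $f$ varies regularly at zero with index $\alpha\in[0,1)$, then for every $T$
\[
\bP(\fT>t)\sim\E\,G_\alpha\big(Tf(1/t)\big).
\]
\end{prop}
\begin{proof}
It suffices to show that $\bP(\sigma(s)>t)\sim G_\alpha(sf(1/t))$ uniformly in $s>0$. By passing to subsequences, it is enough to consider $t_n\to\infty$ and $s_n>0$ with $y_n:=s_nf(1/t_n)\to y\in[0,\infty]$. The nonincreasing function
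\[
p_n(u)=\frac{\bP(\sigma(s_n)>t_nu)}{y_n\wedge1}\quad\text{has Laplace transform}\quad\frac{1-e^{-s_nf(\lambda/t_n)}}{\lambda\,(y_n\wedge1)}.
\]
These transforms converge to the transform of a continuous function $p$ on $(0,\infty)$. It is given by $p(u)=u^{-\alpha}/\Gamma(1-\alpha)$ if $y=0$, by $p(u)=G_\alpha(yu^{-\alpha})/(y\wedge1)$ if $0<y<\infty$, and by $p(u)=1$ if $y=\infty$. By the continuity theorem \cite[Theorem XIII.1.2a]{Fel}, $\int_0^up_n\to\int_0^up$ for every $u$. By monotonicity $p_n(1)\to p(1)$. In each case $p(1)=\lim G_\alpha(y_n)/(y_n\wedge1)>0$, which proves the claim.
\end{proof}

\section{Tails lighter than powers}\label{sec:light}
Theorem \ref{thm:B} is not confined to power laws. In this section we make its conditions explicit for finite variance and show that they cannot be relaxed. The proof of optimality is postponed to Appendix \ref{app}.

\subsection{Square-root insensitive tails}
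A tail $V$ is \emph{square-root insensitive} if $V(t-\sqrt t)\sim V(t)$. By iteration, $V(t-\kappa\sqrt t)\sim V(t)$ for each fixed $\kappa>0$. Hence (B1) holds with
\begin{equation}\label{eq:h}
h=\kappa(t)\sqrt t,
\end{equation}
for a continuous function $\kappa(t)$ which tends to infinity slowly enough.

If $\int z^2\nu(dz)<\infty$, then $\mu-m(t)=o(1/t)$ and $a(t)=t/\mu+o(1)$. If also $\E T<\infty$, then $(1-o(1))H_0(t+1)\le H(t)\le H_0(t)$. So $H\sim H_0$ as soon as one of them is square-root insensitive. The following is therefore the analogue for subordinators of the statement conjectured in \cite{DFK}, with the further regularity made explicit and with a converse.

\begin{prop}
Suppose that $\int z^2\nu(dz)<\infty$. Let $V$ be either $Q$ or $H$. If $V$ is a square-root insensitive tail and
\[
t\int_{(\sqrt t,\infty)}V\big((t-z)\vee\sqrt t\big)\,\nu(dz)=o(V(t)),
\]
then $Q(t)\sim H(t)$.
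\end{prop}
\begin{proof}
Take $h$ as in \eqref{eq:h}. Since $a(t)=O(t)$, we have $\eta(t,h)=O(t/h^2)\to0$. The integral in $J(t)$ is nonincreasing in $h$, so $J(t)=o(V(t))$. Proposition \ref{prop:crit} applies.
\end{proof}

\begin{lem}\label{lem:var}
Let $V$ be a tail with $\int_0^\infty zV(z)\,dz<\infty$. Then $V\in\cB$ if and only if $V$ is square-root insensitive and
\begin{equation}\label{eq:C}
t\,\bP(Z+Z'>t,\ Z\wedge Z'>\sqrt t)=o(V(t)).
\end{equation}
\end{lem}
\begin{proof}
Here $I$ has a finite limit and $\int_0^\infty zV(z)I(z)^{-1}dz<\infty$. For $t\ge1$ the integral in (B2) lies between a positive multiple of $h\wedge1$ and a constant. So (B2) is equivalent to $h/\sqrt t\to\infty$.

If $V\in\cB$, then (B1) implies square-root insensitivity. The probabilities in \eqref{eq:C} and (B3) differ by at most $2V(\sqrt t)V(t-h)$, and $tV(\sqrt t)\to0$. This gives \eqref{eq:C}. For the converse, take $h$ as in \eqref{eq:h}.
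\end{proof}

\begin{prop}
Let $V=e^{-q}$ be a tail such that $q(t)/t^\gamma$ is eventually nonincreasing for some $\gamma\in(0,1)$. If $q(t)/\log t\to\infty$ and $q(t)=o(\sqrt t)$, then $V\in\cB$.
\end{prop}
\begin{proof}
For large $t$ and $0\le z\le t/2$,
\[
q(t)-q(t-z)\le q(t)\big(1-(1-z/t)^\gamma\big)\le2(1-2^{-\gamma})\,q(t)\,z/t ,
\]
where the second inequality follows from convexity. Taking $z=\sqrt t$ shows that $V$ is square-root insensitive.

For $\sqrt t\le z\le t/2$ we also have $q(t)\le(t/z)^\gamma q(z)$. Hence $q(t)-q(t-z)\le\theta q(z)$ with $\theta=2^\gamma-1<1$, that is, $V(t-z)\le V(t)V(z)^{-\theta}$. The assumptions force $V$ to be eventually continuous. So the probability in \eqref{eq:C} is at most
\[
2\E[V(t-Z);\sqrt t<Z\le t/2]+V(t/2)^2\le\Big(\frac2{1-\theta}+1\Big)V(t)\,V(\sqrt t)^{1-\theta}.
\]
Since $V$ decays faster than every power, \eqref{eq:C} holds and Lemma \ref{lem:var} applies.
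\end{proof}

Thus Theorem \ref{thm:B} covers lognormal tails, the tails $\exp(-ct^p)$ with $p<1/2$, and even $\exp(-\sqrt t/\log t)$.

\subsection{Optimality of the conditions}
\begin{thm}\label{thm:opt}
Let $V$ be a tail with $\int_0^\infty zV(z)\,dz<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $V\in\cB$;
\item[(ii)] $Q(t)\sim H(t)$ for every pair $(\sigma,T)$ such that $H/V$ has a finite positive limit.
\end{itemize}
\end{thm}

Condition \eqref{eq:C} does not follow from the usual subexponential assumptions. Recall that $V\in\mathcal S^*$ means that $\int_0^tV(t-z)V(z)\,dz\sim2V(t)\int_0^\infty V(z)\,dz$.

\begin{exmp}
Let $t_1=100$, $t_{n+1}=e^{t_n}$, $w_n=t_n^{3/5}$ and
\[
V(t)=(1+t)^{-3}\prod_{n\ge1}t_n^{-\theta_n(t)},\qquad\theta_n(t)=\frac{(t-t_n)^+}{w_n}\wedge1 .
\]
This tail has finite variance. It is square-root insensitive, because the derivative of $\log V$ is $O(t^{-3/5}\log t)$.

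It also belongs to $\mathcal S^*$. Let $t$ be large and $z\le t/2$. The interval $[t/2,t]$ meets at most one of the intervals $[t_n,t_n+w_n]$. If it meets none, then $V(t-z)/V(t)\le8$. If it meets the $n$-th, the ratio is at most $8e$ for $z\le w_n/\log t_n$, and at most $8t_n$ otherwise. Since
\[
t_n\int_{w_n/\log t_n}^\infty V(z)\,dz\le t_n^{-1/5}(\log t_n)^2\to0,
\]
the claim follows by dominated convergence.

However, \eqref{eq:C} fails at $t=t_n+w_n$. There the probability is at least $V(t_n)V(w_n)$, while $V(t_n)\ge t_nV(t)$ and $V(w_n)=t_n^{-9/5+o(1)}$. So the left side of \eqref{eq:C} is at least $t_n^{1/5+o(1)}V(t)$.

The second step of Appendix \ref{app} now gives a pair with $\bnu(t)=cV(t)$ and $\bP(T>t)=V(t)$ for $t\ge1$, for which \eqref{eq:DFK} is false. In our setting, the further regularity anticipated in \cite{DFK} is therefore really needed.
\end{exmp}

\appendix
\section{Proof of Theorem \ref{thm:opt}}\label{app}
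That (i) implies (ii) follows from Theorem \ref{thm:B}. Assume (ii). In both steps below $T=Z\vee1$ and $b=0$. Let $\nu_0(dz)=z^{-1}1_{(0,1]}(z)\,dz$.

\subsection{Square-root insensitivity}
Take $\nu=\nu_0$, so that $\sigma(1)$ has mean $1$ and variance $1/2$. For $t\ge1$ we have $a(t)=t$ and $H(t)=V(t)$, so $Q\sim V$ by (ii). Since $T>L(t)$ implies $\sigma(T)>t$,
\begin{equation}\label{eq:sup}
\E\,V(L(t))\le Q(t)=(1+o(1))V(t).
\end{equation}
By the central limit theorem, $(L(t)-t)/\sqrt t$ converges in law to a centred normal variable $\xi$ with variance $1/2$.

Let $t_n\to\infty$ and put $\phi_n(y)=V((t_n+y\sqrt{t_n})^+)/V(t_n)$. By Helly's theorem, along a subsequence $\phi_n$ converges to a nonincreasing function $\phi:\mathbb R\to[0,\infty]$ at all continuity points of $\phi$. We have $\phi\ge1$ on $(-\infty,0)$ and $\phi\le1$ on $(0,\infty)$. Apply \eqref{eq:sup} at $t=t_n+y\sqrt{t_n}$ and divide by $V(t_n)$. Skorokhod's representation and Fatou's lemma give
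\[
\E\,\phi(y+\xi)\le\phi(y)
\]
at every continuity point $y$. Taking $y>0$ shows that $\phi$ is finite everywhere.

Fix such a point $y>0$ and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Then $\phi(y+\xi_1+\dots+\xi_k)$ is a nonnegative supermartingale, so it converges almost surely. The random walk oscillates between $-\infty$ and $+\infty$, so the monotone function $\phi$ is constant. Hence $\phi\equiv1$, and $\phi_n(-1)\to1$ along the subsequence. As $(t_n)$ was arbitrary, $V$ is square-root insensitive.

\subsection{The convolution condition}
Take $h$ as in \eqref{eq:h}, so that (B1) and (B2) hold. Let $c=1/(2\E Z)$, and let $\nu=\frac12\nu_0+c\,\bP(Z\in\cdot\,)$ on $(0,\infty)$. Then $\mu=1$, $\int z^2\nu(dz)<\infty$, and $\bnu(z)=cV(z)$ for $z\ge1$. Since $a(t)=t+o(1)$, we have $H\sim H_0\sim(1+c\E T)V$. By (ii) and (B1),
\begin{equation}\label{eq:total}
\bP(\sigma(T)>t-h)\sim(1+c\E T)V(t).
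\end{equation}

For $s\le t$ write $\sigma(s)=U+W$, where $U$ is the sum of the jumps not larger than $h$. The variables $U$ and $W$ are independent. Uniformly in $s\le t$,
\[
0\le s-\E U\le\frac th\int_0^\infty z^2\nu(dz)=o(h),\qquad\Var U=O(t)=o(h^2).
\]
Hence $\bP(U>s-h)\to1$ uniformly in $s\le t$.

We split the probability in \eqref{eq:total} according to the value of $T$. The event $\{T>t\}$ contributes at least
\[
\bP(\sigma(t)>t-h)\,V(t)\sim V(t).
\]
By \eqref{eq:jump} and dominated convergence, the event $\{T\le t/2\}$ contributes at least
\[
\E\big[1-e^{-cTV(t)};\,T\le t/2\big]\sim c\,\E[T]\,V(t).
\]
So the event $\{t/2<T\le t\}$ contributes $o(V(t))$.

Let $t/2<s\le t$ and $w=(t-s)\vee h$. If $U>s-h$ and there is a jump larger than $w$, then $\sigma(s)>t-h$. Since $tV(h)\to0$, for large $t$ we get
\[
\bP(\sigma(s)>t-h)\ge\bP(U>s-h)\big(1-e^{-csV(w)}\big)\ge\frac{c}{3}\,t\,V(w).
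\]
It follows that $t\,\E[V((t-Z)\vee h);\,t/2<Z\le t]=o(V(t))$. The same expectation over $\{Z>t\}$ equals $V(h)V(t)=o(V(t)/t)$. Therefore
\[
\bP(Z+Z'>t,\ Z\wedge Z'>h)\le2\,\E\big[V((t-Z)\vee h);\,Z>t/2\big]=o(V(t)/t).
\]
This is (B3), and so $V\in\cB$. \qed

\end{document}
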